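\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
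\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A Torelli Theorem for Threefolds Fibred by K3 Surfaces]{A Torelli Theorem for Threefolds Fibred by K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a generic Torelli theorem for threefolds fibred by K3 surfaces. It applies to families parametrized by the sections of a sufficiently positive vector bundle on the base curve, and it places no restriction on the degree of the fibres, their Picard lattice, or the types of the singular fibres. Under explicit numerical hypotheses, the rational Hodge structure on the third cohomology of a very general member determines the base curve and the transcendental variation of Hodge structure of the fibres. For threefolds fibred by quartics, and for threefolds fibred by mirror sextic double planes, it determines the birational type. The proof treats the periods of the threefold as a Radon transform of the periods of its fibres, and inverts this transform.
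\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that a general threefold fibred by K3 surfaces can be reconstructed from its periods. A K3 fibration $X \to B$ over a curve carries two kinds of Hodge-theoretic data. One is the variation of Hodge structure $\bV$ formed by the transcendental lattices of the fibres. The other is the single Hodge structure $H^3(X,\bQ)$, whose transcendental part $T(X)$ can be computed from $\bV$. The Torelli problem asks whether this computation can be reversed.

The variation $\bV$ is the basis of the classification theory of such threefolds. Doran, Harder, Novoseltsev, and Thompson \cite{DHNT} used it to classify Calabi-Yau threefolds fibred by K3 surfaces polarized by $M_n = H \oplus E_8 \oplus E_8 \oplus \langle -2n \rangle$, for $n \geq 2$. Kooistra and Thompson \cite{KT} showed that a lattice polarized fibration is determined by its period map and its monodromy, which they call the generalized functional and homological invariants. For $M_1$-polarized fibres, the mirror sextic double planes, they went on to find analogues of Weierstrass models, of Kodaira's list of fibres, and of the canonical bundle formula. It is natural to ask whether the two invariants can be read off from the cohomology of the total space.

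For elliptic surfaces the corresponding generic Torelli theorem is due to Chakiris \cite{Chakiris} over $\bP^1$ and to Shepherd-Barron \cite{SB} over curves of any genus. Both arguments make essential use of the fact that an elliptic curve has only one modulus. Most other generic Torelli theorems concern ample hypersurfaces and rest on the algebra of Jacobian rings \cite{Donagi,Green,VoisinSchiffer}. We do not know of an earlier general result for K3 fibrations.
\medskip

We work with \emph{linear families}. Such a family is given by a vector bundle $E$ on a curve $B$ of genus $g$ and an arbitrary family of K3 surfaces over a Zariski open subset of the total space of $E$. Each section $s$ of $E$ then defines a K3-fibred threefold $X_s$. This covers threefolds defined by equations whose coefficients are sections of line bundles on $B$, and pull-backs of any family of K3 surfaces with rational parameter space.

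Our first main result is Theorem \ref{thm:main}. Suppose that $H^1(B,E(-D)) = 0$ for every effective divisor $D$ of degree at most $2g+4$, and that $X_s$ has geometric genus at least $3g+3$. Suppose also that the K3 surfaces in the family have at least two moduli, or that they have one modulus and the functional invariant has enough moving branch points. The theorem states that, for $s$ very general and $s'$ in a fixed Zariski open set, $T(X_s)$ and $T(X_{s'})$ are isomorphic if and only if the two fibrations have isomorphic rational transcendental variations. No polarization or integral structure on $T(X_s)$ is needed.

When the monodromy is known, the conclusion improves to birational equivalence. Corollary \ref{cor:quartic} proves this for hypersurfaces of bidegree $(4,k)$ in $\bP^3 \times \bP^1$, for every $k \geq 4$. Our second main result, Theorem \ref{thm:M1}, proves it for threefolds fibred by mirror sextic double planes, with the base curve now allowed to vary. Theorem \ref{thm:other} extends the first result to fibres of any dimension with trivial canonical bundle.

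All of these threefolds have Kodaira dimension one. The method needs several independent holomorphic $3$-forms, so it does not settle the Torelli problem for K3-fibred Calabi-Yau threefolds. We have not tried to optimize the bounds for $g > 0$.
\medskip

The proof rests on the following observation. A period of $X_s$ is the integral of a period of the K3 family along a path in the curve $s(B) \subset E$, so it is a kind of Radon transform. Such transforms satisfy linear differential equations of the type found by John \cite{John}. Any family with the same periods satisfies the same equations. We show that this forces it to have the same base curve, and then to be the Radon transform of a second variation of Hodge structure on $E$. Finally we invert the transform, by examining its singularity at a section that is tangent to the discriminant.

Several ingredients are borrowed. The passage from one Hodge structure to a variation follows Cox, Donagi, and Tu \cite{CDT} and Voisin \cite{VoisinSchiffer}. The idea of locating the base curve by means of the quadrics through the ramification points of the functional invariant is Shepherd-Barron's \cite{SB}. The final step is a version of Abel's integral equation. It is in the spirit of Brylinski's inversion theorem for the Radon transform of perverse sheaves \cite{Brylinski}, although we do not use that theorem.

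\subsection{Structure of the paper}

In Section \ref{sec:background} we collect the Hodge theory that we need, define linear families, and show that an isomorphism of Hodge structures at a very general point extends to a family. In Section \ref{sec:base} we derive the differential equations for the periods and use them to recover the base curve (Proposition \ref{prop:base}). Section \ref{sec:fibres} contains the main argument, which recovers the variation of Hodge structure of the fibres (Theorem \ref{thm:fibres}). In Section \ref{sec:torelli} we combine these results to prove the Torelli theorems.

\section{Background} \label{sec:background}

All varieties are defined over $\bC$. Hodge structures and their variations have rational coefficients and are polarizable, and every variation admits an integral structure. Morphisms are not required to respect polarizations or integral structures. A point is \emph{very general} if it lies outside a suitable countable union of proper closed subvarieties.

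\subsection{Transcendental cohomology}

Consider a smooth projective family of K3 surfaces over a smooth irreducible variety $M$. Its \emph{transcendental variation} $\bV$ is the subvariation of the second cohomology whose stalk at a very general point is the rational transcendental lattice. We write $\langle\ ,\ \rangle$ for the cup product and $\nabla$ for the Gauss-Manin connection. The following standard property will be used several times.
\begin{equation} \label{eq:simple}
\parbox{0.85\textwidth}{At a very general point, $\bV$ is a simple Hodge structure, and none of its nonzero rational vectors is orthogonal to $H^{2,0}$.}
\end{equation}

The theorem of the fixed part \cite[Theorem 7.22]{Schmid} states that, on a smooth algebraic variety, the Hodge components of a flat section of a variation are flat.

\begin{lemma} \label{lem:invariants}
Let $M' \to M$ be a morphism from a smooth irreducible variety. Suppose that its image contains a point at which $\bV$ is simple, and that the pulled-back family is not isotrivial. Then the pull-back of $\bV$ has no nonzero invariants or coinvariants.
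\end{lemma}
\begin{proof}
The invariants form a constant subvariation, which is either zero or everything. The second case is excluded by non-isotriviality. The coinvariants are dual to the invariants.
\end{proof}

A \emph{K3 fibration} is a morphism $f\colon X \to B$ from a smooth projective threefold to a smooth projective curve, whose general fibre is a K3 surface.

\begin{definition}
Two K3 fibrations $X \to B$ and $X' \to B'$ are \emph{isogenous} if there is an isomorphism $B \cong B'$ under which their transcendental variations become isomorphic over a nonempty Zariski open set.
\end{definition}

Let $T(X)$ be the smallest Hodge substructure of $H^3(X,\bQ)$ whose complexification contains $H^{3,0}(X)$. It is a birational invariant, and by semisimplicity each of its nonzero Hodge substructures has a nonzero $(3,0)$-part. By Zucker's results \cite[Theorem 7.12 and Section 15]{Zucker}, it is also the smallest Hodge substructure of $H^1(B,j_*\bV)$ containing the $(3,0)$-part, where $j$ is the inclusion of the set of smooth values of $f$. Hence isogenous fibrations have isomorphic $T(X)$.

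\begin{lemma} \label{lem:periods}
Let $U \subsetneq B$ be a nonempty Zariski open set over which $f$ is smooth. Then $T(X) \to H^3(f^{-1}(U),\bQ)$ is injective. The restrictions to $H^{3,0}(X)$ of the rational linear forms on $T(X)$ are precisely the integrals over classes in $H_1(U,\bV)$.
\end{lemma}
\begin{proof}
The kernel is a Hodge substructure. It has no $(3,0)$-part, because holomorphic forms on $X$ inject into the cohomology of every nonempty Zariski open subset \cite[Corollaire 3.2.13]{DeligneHodge}. So the kernel is zero. The Leray spectral sequence identifies $H_3(f^{-1}(U),\bQ)$ with $H_1(U,R^2f_*\bQ)$, and the integral of a holomorphic $3$-form depends only on the component in $H_1(U,\bV)$.
\end{proof}

We also need to control the growth of periods. Near a point of a smooth divisor $\{\eta = 0\}$, call a multivalued function \emph{admissible} if it is a finite sum
\[ \sum_{\alpha,k} \eta^{\alpha} (\log \eta)^k h_{\alpha,k}, \qquad \alpha \in \bQ \cap (-1,0], \quad k \in \bZ_{\geq 0}, \]
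where each $h_{\alpha,k}$ is holomorphic across the divisor. A holomorphic section $\Omega$ of $\bV \otimes \calO$ belongs to the \emph{upper canonical extension} if and only if its periods $\langle \Omega, c \rangle$ are admissible for all flat $c$. For a projective morphism $f \colon Y \to M$ of smooth varieties, the local sections of $f_*\omega_{Y/M}$ belong to this extension at the general point of any divisor in $M$ \cite[Theorem 2.6]{Kollar}.

\subsection{Linear families}

Let $B$ be a smooth projective curve of genus $g$ and let $E$ be a globally generated vector bundle on $B$. We use the same letter for its total space $\pi\colon E \to B$, and we set $S := H^0(B,E)$.

\begin{definition}
A \emph{linear family} is a projective morphism $f\colon \calY \to E$ from a smooth irreducible variety, whose general fibre is a K3 surface. Its \emph{members} are the fibre products $X_s := B \times_E \calY$ along the sections $s \in S$.
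\end{definition}

Let $E^{\circ} \subset E$ be a nonempty Zariski open set over which $f$ is smooth, and let $\bV$ be the transcendental variation on $E^{\circ}$. Conversely, any smooth projective family of K3 surfaces over such an open set extends to a linear family, by resolution of singularities.

The evaluation map $B \times S \to E$ is an affine bundle, so $(B \times S) \times_E \calY$ is smooth. The members therefore form a smooth family of K3 fibrations over a nonempty Zariski open set $S^{\circ} \subset S$. We will shrink $S^{\circ}$ a finite number of times. Let $\calT$ be the subvariation of the third cohomology of this family whose very general stalk is $T(X_s)$.

The double dual of $f_*\omega_{\calY/E}$ is a line bundle on $E$, so it is isomorphic to $\pi^*\Lambda$ for a line bundle $\Lambda$ on $B$. Fix such an isomorphism. Over $E^{\circ}$ it is a family $\Omega$ of nonzero holomorphic $2$-forms on the fibres of $f$, with values in $\pi^*\Lambda^{-1}$. Put
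\[ \lambda := \deg \Lambda, \qquad L := \omega_B \otimes \Lambda, \qquad W := H^0(B,L). \]
A general section avoids the codimension two locus where $f_*\omega_{\calY/E}$ is not reflexive. By generic base change, we may thus assume that for all $s \in S^{\circ}$ the map
\[ W \longrightarrow H^{3,0}(X_s), \qquad \omega \longmapsto \omega\Omega := \omega \wedge s^*\Omega \]
is an isomorphism. Note that $W$ does not depend on $s$.

\begin{definition} \label{def:positive}
A linear family is \emph{positive} if the following hold.
\begin{enumerate}[(P1)]
\item $H^1(B,E(-D)) = 0$ for every effective divisor $D$ of degree at most $2g+4$.
\item $\lambda \geq 2g+4$.
\item The restriction of $\calY$ to a general fibre $E_t$ of $\pi$ is not isotrivial.
\end{enumerate}
\end{definition}

Condition (P1) implies that we may prescribe a section arbitrarily along any divisor of degree at most $4$. With (P3), this lets us assume that $X_s$ is not isotrivial for any $s \in S^{\circ}$. Condition (P2) says that $p_g(X_s) \geq 3g+3$, or equivalently that $\deg L \geq 4g+2$. In particular $L$ embeds $B$ in the projective space $\bP(W^{\vee})$ of lines in $W^{\vee}$, and the image is an intersection of quadrics \cite{Mumford}. We identify $B$ with this image.

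\begin{example} \label{ex:rational}
Take any non-isotrivial projective family of K3 surfaces over a Zariski open subset of $\bP^N$, and a line bundle $G$ on $B$. The total space of $E = G^{\oplus (N+1)}$ maps rationally to $\bP^N$, and pulling back gives a linear family. Here $\Lambda = G^{\otimes d}$, where $d \geq 1$ is the degree of the extended Hodge bundle on $\bP^N$. The linear family is positive whenever $\deg G \geq 4g+4$.
\end{example}

We call a section \emph{transverse} to a reduced divisor $\Delta \subset E$ if it meets $\Delta$ only at smooth points, and transversely there. These sections form a nonempty Zariski open subset of $S$, over which the open curves $s^{-1}(E \setminus \Delta)$ form a topologically locally trivial family.

\begin{lemma} \label{lem:pi1}
Assume \textup{(P1)}. If $s$ is transverse to $\Delta$, then the homomorphism $\pi_1(s^{-1}(E \setminus \Delta)) \to \pi_1(E \setminus \Delta)$ is surjective.
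\end{lemma}
\begin{proof}
Let $Q \subset B \times S$ be the preimage of $E \setminus \Delta$. It is an affine bundle over $E \setminus \Delta$, so it has the same fundamental group. The projection $Q \to S$ is smooth and its nonempty fibres are connected. A fibre is empty only if $s(B) \subset \Delta$, and evaluation at two general points of $B$ shows that this happens in codimension at least two. Under these conditions, Nori's lemma \cite[Lemma 1.5]{Nori} states that $\pi_1(Q_s) \to \pi_1(Q) \to \pi_1(S)$ is exact for a general fibre $Q_s$. Since $S$ is simply connected, this proves the lemma for general $s$. It follows for all transverse $s$ by local triviality.
\end{proof}

\subsection{Extending an isomorphism to a family}

The next lemma is a form of the argument that reduces generic Torelli problems to variational ones; compare \cite{CDT} and \cite{VoisinSchiffer}.

\begin{lemma} \label{lem:spread}
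Let $\calT$ be a variation of Hodge structure on a smooth irreducible variety $M$, whose period map has constant rank. Let $m \in M$ be very general, let $m' \in M$ be arbitrary, and let $\varphi\colon \calT_m \to \calT_{m'}$ be an isomorphism of Hodge structures. Then there are a smooth irreducible variety $Z$, smooth morphisms $p,p' \colon Z \to M$, and a point $z_0 \in Z$ over $(m,m')$, such that $\varphi$ extends to an isomorphism of variations $p^*\calT \to p'^*\calT$.
\end{lemma}
\begin{proof}
By Cattani, Deligne, and Kaplan \cite{CDK}, the locus of Hodge classes in the variation $\mathrm{Hom}(\mathrm{pr}_1^*\calT,\mathrm{pr}_2^*\calT)$ is a countable union of algebraic varieties, each finite over $M \times M$. Stratify each of them by finitely many smooth varieties, so that on every stratum the first projection is either smooth or not dominant. Take $m$ outside the images of the non-dominant strata. Then $(m,m',\varphi)$ lies on a stratum that is smooth over $M$.

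Let $\wp$ and $\wp'$ be the local period maps at $m$ and $m'$. They are submersions onto germs of submanifolds of flag varieties, of the same dimension. The previous paragraph shows that $\varphi$ carries the first germ into the second, and hence onto it. So near $(m,m',\varphi)$ the locus of Hodge classes is the fibre product $\{\varphi \circ \wp = \wp'\}$, which is smooth over both factors. Take $Z$ to be a small Zariski neighbourhood of this point.
\end{proof}

\section{Recovering the base curve} \label{sec:base}

For the next two sections we fix a positive linear family. We call an element of the kernel of the multiplication map $S \otimes W \to H^0(B,E \otimes L)$ a \emph{relation}. Since $S$ is a vector space, its elements may be regarded as tangent vectors to $S^{\circ}$. Each relation gives a differential equation for the periods.

\begin{lemma} \label{lem:john}
If $\sum_j \xi_j \otimes \omega_j$ is a relation, then $\sum_j \nabla_{\xi_j}[\omega_j\Omega] = 0$ at every point of $S^{\circ}$.
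\end{lemma}
\begin{proof}
The left hand side is a section of $\calT \otimes \calO$, so by Lemma \ref{lem:periods} it suffices to check that its integrals over cycles lying above $s^{-1}(E^{\circ})$ vanish. The integral of $\omega\Omega$ over such a cycle is a sum of terms $\int u(s(t))\,\omega(t)$. Here the path of integration is locally independent of $s$, and $u = \langle \Omega, c\rangle$ for a flat local section $c$ of $\bV$. Differentiating under the integral sign gives terms
\[ \int du_{s(t)}\Big(\sum_j \xi_j(t)\,\omega_j(t)\Big), \]
where $du$ is the derivative along the fibres of $\pi$. These vanish.
\end{proof}

The relations remember the curve $B$. To see this, recall that a general line bundle $A$ of degree $g+1$ is a base point free pencil. Choose a basis $a,b$ of $H^0(B,A)$. For $x \in H^0(B,E \otimes A^{-1})$ and $w \in H^0(B,L \otimes A^{-1})$ we have the relation
\begin{equation} \label{eq:pencil}
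ax \otimes bw - bx \otimes aw.
\end{equation}

\begin{lemma} \label{lem:rankone}
Let $\ell \in S^{\vee}$ and $e \in W^{\vee}$ be nonzero. If $\ell \otimes e$ vanishes on all relations, then $[e] \in B$.
\end{lemma}
\begin{proof}
By (P1) we have $H^1(B,E \otimes A^{-2}) = 0$. The base point free pencil trick then shows that $S$ is spanned by the sections $ax$ and $bx$. So we may choose $x$ such that $\ell(ax)b - \ell(bx)a$ is a nonzero section of $A$. If $D \in |A|$ is its divisor, then \eqref{eq:pencil} shows that $e$ vanishes on $H^0(B,L(-D))$.

Let $D,D'$ be effective divisors of degree at most $g+1$. As $\deg L \geq 4g+2$, we have $H^1(B,L(-\max(D,D'))) = 0$, and so
\[ H^0(B,L(-D)) + H^0(B,L(-D')) = H^0(B,L(-\min(D,D'))). \]
Hence there is a smallest effective divisor $D_0$ of degree at most $g+1$ such that $e$ vanishes on $H^0(B,L(-D_0))$. It is nonzero, because $e \neq 0$. By the first paragraph, $A(-D_0)$ has a nonzero section for general $A$. A general line bundle of degree less than $g$ has none, so $D_0$ is a single point and $e$ is evaluation at that point.
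\end{proof}

Let $\mu\colon S \otimes W \to \calT_s^{2,1}$ be the derivative of the period map at $s \in S^{\circ}$. By Griffiths' description of this derivative, $\mu(\xi \otimes \omega)$ is the contraction of $\omega\Omega$ with the Kodaira-Spencer class $\kappa(\xi) \in H^1(X_s,T_{X_s})$. Lemma \ref{lem:john} shows that $\mu$ vanishes on relations.

Tensors of rank one arise by restricting to fibres. If $X' \to B'$ is any K3 fibration, with smooth fibre $F$ over $t \in B'$, then $\omega_{X'}|_F$ is trivial. Restriction therefore gives a map
\[ r_t\colon H^1(X',\Omega^2_{X'}) \longrightarrow H^1(F,T_{X'}|_F) \otimes H^0(F,\omega_{X'}|_F), \]
and for $\kappa \in H^1(X',T_{X'})$ and $\Theta \in H^{3,0}(X')$ we have
\begin{equation} \label{eq:restrict}
r_t(\kappa \lrcorner\, \Theta) = \kappa|_F \otimes \Theta|_F.
\end{equation}

\begin{definition} \label{def:R}
For $s \in S^{\circ}$, let $R_s$ be the set of points $t \in s^{-1}(E^{\circ})$ at which $\kappa(\xi)|_F \neq 0$ for some $\xi \in S$, where $F$ is the fibre of $X_s$ over $t$.
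\end{definition}

This set is easy to describe. Let $\rho\colon T_{s(t)}E \to H^1(F,T_F)$ be the Kodaira-Spencer map of $\calY$. Then $\kappa(\xi)|_F$ is the image of $\rho(\xi(t))$ under $H^1(F,T_F) \to H^1(F,T_{X_s}|_F)$, and the kernel of this map is $\rho(ds(T_tB))$. Thus
\[ t \in R_s \quad \Longleftrightarrow \quad \rho(E_t) \not\subset \rho(ds(T_tB)). \]
If $\rho$ has generic rank at least two, then $R_s$ is cofinite in $B$ for general $s$. If it has rank one, then $R_s$ consists of those ramification points of the functional invariant whose branch values move with $s$.

\begin{proposition} \label{prop:base}
Let $p\colon Z \to S^{\circ}$ be a smooth morphism and let $\calX' \to Z$ be a smooth projective family of threefolds. Let $\varphi$ be a morphism of variations from $p^*\calT$ to the third cohomology of $\calX'$ which is bijective on $(3,0)$-parts. Fix $z \in Z$, and suppose that $X'_z \to B'$ is a K3 fibration such that
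\begin{enumerate}[\upshape (i)]
\item the forms $\varphi(\omega\Omega)$, for $\omega \in W$, embed $B'$ in $\bP(W^{\vee})$ as a curve of degree $d$, and
\item $r_t \circ \varphi \circ \mu \neq 0$ for more than $2d$ points $t \in B'$ with smooth fibre.
\end{enumerate}
Then $B' = B$ in $\bP(W^{\vee})$.
\end{proposition}
\begin{proof}
Let $\kappa'$ be the Kodaira-Spencer map of $\calX'$ at $z$. Since $\varphi$ is flat, \eqref{eq:restrict} gives
\[ r_t\,\varphi\,\mu(dp(\xi) \otimes \omega) = \kappa'(\xi)|_F \otimes \varphi(\omega\Omega)|_F \]
for $\xi \in T_zZ$. Let $t$ be one of the points in (ii), and let $e \in W^{\vee}$ represent its image in $\bP(W^{\vee})$. As $dp$ is surjective, composing with a suitable linear form gives a nonzero tensor $\ell \otimes e$ which factors through $\mu$. This tensor vanishes on relations, so $t \in B$ by Lemma \ref{lem:rankone}. Every quadric containing $B$ therefore meets $B'$ in more than $2d$ points, and so contains $B'$. As $B$ is cut out by quadrics, the two curves coincide.
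\end{proof}

\section{Recovering the fibres} \label{sec:fibres}

We now assume that the base curves have been matched. Throughout this section we are given the following data.
\begin{itemize}
\item A smooth irreducible variety $Z$ with a smooth morphism $p\colon Z \to S^{\circ}$. We write $s_z := p(z)$.
\item A smooth projective family $\calX' \to Z$ with a morphism $\calX' \to B \times Z$ over $Z$, such that each $X'_z \to B$ is a non-isotrivial K3 fibration.
\item An injective morphism of variations $\varphi$ from $p^*\calT$ to the third cohomology of $\calX'$, such that $\varphi(\omega_1\Omega)/\varphi(\omega_2\Omega) = \omega_1/\omega_2$ for all nonzero $\omega_1,\omega_2 \in W$.
\end{itemize}

Let $\calU \subset B \times Z$ be the open set of pairs $(t,z)$ such that $s_z(t) \in E^{\circ}$ and $X'_z$ has a smooth fibre over $t$. It meets every curve $B \times \{z\}$. Define a smooth morphism $e\colon \calU \to E^{\circ}$ by $e(t,z) = s_z(t)$, and let $\bV'$ be the transcendental variation of $\calX'$ over $\calU$. The last assumption says that
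\[ \varphi(\omega\Omega) = \omega\Omega' \qquad \text{for all } \omega \in W, \]
where $\Omega'$ is a holomorphic family of $2$-forms over $\calU$, with values in $\Lambda^{-1}$, which does not depend on $\omega$.

\begin{theorem} \label{thm:fibres}
There is an isomorphism of variations $\chi\colon \bV' \to e^*\bV$ over $\calU$ with $\chi(\Omega') = e^*\Omega$. In particular, $X'_z$ is isogenous to $X_{s_z}$ for every $z \in Z$.
\end{theorem}

The proof occupies the rest of this section. In local computations we trivialize line bundles on $B$ without comment.

\subsection{Descent to the total space}

At the outset, the fibre of $X'_z$ over $t$ could depend on the whole of $z$. We will show that its periods depend only on the point $s_z(t) \in E$. The first step is to turn the global identities of Lemma \ref{lem:john} into identities that hold locally on $B$.

\begin{lemma} \label{lem:local}
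Let $\xi_j \in T_zZ$ and $\omega_j \in W$ be such that $\sum_j dp(\xi_j) \otimes \omega_j$ is a relation. Let $N \subset B$ be a small coordinate disc with $N \times \{z\} \subset \calU$, and write $\omega_j = w_j\,dt$ on $N$. Then there is a holomorphic function $c$ on $N$ such that
\[ \sum_j w_j \nabla_{\xi_j}\Omega' = \nabla_{\partial/\partial t}(c\,\Omega'). \]
\end{lemma}
\begin{proof}
We use the following description of the Gauss-Manin connection \cite[Section 9.2.2]{VoisinBook}. If $\theta$ is a smooth form on the total space of a smooth proper family, and $\theta$ is closed on the fibres, then $\nabla_{\xi}[\theta]$ is represented on a fibre by $v \lrcorner\, d\theta$, where $v$ is any lift of $\xi$.

Near $X'_z$, extend the relative forms $\omega_j\Omega'$ to smooth $(3,0)$-forms $\Theta_j$ on $\calX'$, and lift the $\xi_j$ to smooth vector fields $v_j$ of type $(1,0)$. Using a partition of unity, we may arrange that over $N$ we have $dt(v_j) = 0$ and $\Theta_j = w_j\,dt \wedge \widetilde{\Omega}$, where $\widetilde{\Omega}$ is a smooth $(2,0)$-form extending $\Omega'$. The form
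\[ \sigma := \sum_j (v_j \lrcorner\, d\Theta_j)|_{X'_z} \]
is closed, has type $(3,0)+(2,1)$, and represents $\sum_j \nabla_{\xi_j}[\omega_j\Omega']$. This class vanishes by Lemma \ref{lem:john} and the flatness of $\varphi$. On a compact K\"ahler manifold $d$ is strict for the Hodge filtration, so $\sigma = d\theta$ for a smooth form $\theta$ of type $(2,0)$ on $X'_z$.

Over $N$ we have $\sigma = dt \wedge \sum_j w_j (v_j \lrcorner\, d\widetilde{\Omega})$, so $\sigma$ restricts to zero on each K3 fibre. The restriction of $\theta$ to the fibre over $t$ is therefore a closed $(2,0)$-form, say $c(t)\,\Omega'$. (Here $\Omega'$ is nonzero away from isolated points, and $c$ is allowed poles at any zeros of $\Omega'$; we only use discs that avoid these.) Now apply the description of $\nabla$ to $\theta$ and to $\widetilde{\Omega}$. It gives $\nabla_{\partial/\partial \bar{t}}(c\,\Omega') = 0$ and $\nabla_{\partial/\partial t}(c\,\Omega') = \sum_j w_j\nabla_{\xi_j}\Omega'$, as required.
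\end{proof}

\begin{lemma} \label{lem:flat}
The section $\Omega'$ is flat along the fibres of $e$.
\end{lemma}
\begin{proof}
Fix $z$. Since $X'_z$ is not isotrivial, $\Omega'$ and $\nabla_{\partial/\partial t}\Omega'$ are linearly independent at a general point of $B$. By continuity, it suffices to work on a small disc $N$ on which they are independent.

We begin with an observation. Suppose that $P$ is a holomorphic section of $\bV' \otimes \calO$ on $N$, and that
\[ w_iP = \nabla_{\partial/\partial t}(c_i\,\Omega') \qquad (i = 1,2), \]
where the ratio $h = w_2/w_1$ is not constant. Comparing coefficients gives $c_2 = hc_1$ and $\dot{c}_2 = h\dot{c}_1$, where a dot denotes $d/dt$. Thus $\dot{h}c_1 = 0$, so $c_1 = 0$ and $P = 0$.

First let $\xi \in \ker dp$. Then $dp(\xi) \otimes \omega$ is a relation for every $\omega \in W$. Lemma \ref{lem:local} and the observation give $\nabla_{\xi}\Omega' = 0$. So $\nabla_{\xi}\Omega'$ depends only on $dp(\xi)$, and we may regard $\xi$ as an element of $S$.

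Next apply Lemma \ref{lem:local} to the relations \eqref{eq:pencil}, with $x$ fixed and $w$ varying. By Riemann-Roch, $h^0(B,L \otimes A^{-1}) \geq \lambda - 2 \geq 2$. The observation therefore applies to $P = b\nabla_{ax}\Omega' - a\nabla_{bx}\Omega'$, and $P = 0$. Evaluate this at a point $t$. We find that the linear map $\xi \mapsto (\nabla_{\xi}\Omega')(t)$ vanishes on all sections $(b(t)a - a(t)b)x$. These sections form the space $H^0(B,E(-D))$, where $D$ is the member of $|A|$ through $t$.

For a given $t$ we may take $D$ to be $t$ plus $g$ general points. If $D_1$ and $D_2$ are two such divisors, then $H^1(B,E(t - D_1 - D_2)) = 0$ by (P1), and so
\[ H^0(B,E(-D_1)) + H^0(B,E(-D_2)) = H^0(B,E(-t)). \]
Hence $(\nabla_{\xi}\Omega')(t) = 0$ whenever $\xi(t) = 0$. This is the assertion of the lemma.
\end{proof}

\begin{proposition} \label{prop:descent}
There is a reduced divisor $\Delta \subset E$ containing $E \setminus E^{\circ}$, such that $\bV'$ and $\Omega'$ are pulled back from $E \setminus \Delta$ over $e^{-1}(E \setminus \Delta)$. Near a general point of any component of $\Delta$ that dominates $B$, the periods of the descended section are admissible.
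\end{proposition}
\begin{proof}
A dominant morphism of varieties is a topological fibre bundle over a nonempty Zariski open set \cite[Corollaire 5.1]{Verdier}. Choose $\Delta$ so that $e$ is a fibre bundle over $E \setminus \Delta$. For general $z$, Lemma \ref{lem:pi1} shows that the loops in $B \times \{z\}$ already generate $\pi_1(E \setminus \Delta)$. Since the total space is connected, the fibres of this bundle are connected.

Let $h$ be the monodromy of $\bV'$ along a loop in a fibre of $e$, based at a very general point of $\calU$. By Lemma \ref{lem:flat}, $h$ fixes $\Omega'$. As $h$ is an isometry, the image of $h - 1$ is orthogonal to $\Omega'$, so $h = 1$ by \eqref{eq:simple}. Thus the local system $\bV'$ and its bilinear form descend to $E \setminus \Delta$. The section $\Omega'$ descends by Lemma \ref{lem:flat}. The Hodge structure descends too, since it is constant along the fibres by the theorem of the fixed part. We keep the names $\bV'$ and $\Omega'$ for the descended objects.

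For general $s \in S$, choose $z$ with $s_z = s$. Each $\omega\Omega'$ is a holomorphic form on $X'_z$, and $L$ has no base points. So the restriction of $\Omega'$ to $s(B)$ belongs to the upper canonical extension. Now let $x$ be a general point of a component of $\Delta$ dominating $B$. We can foliate a neighbourhood of $x$ by a holomorphic family of sections that cross $\Delta$ transversely there, and whose general member is as above. Expand $\Omega'$ as a Laurent series in a local equation of $\Delta$, with respect to a frame of the upper canonical extension. The coefficients of negative order are holomorphic functions of the leaf that vanish on a dense set, so they are zero.
\end{proof}

\subsection{An integral equation}

Let $x$ be a smooth point of $\Delta$ at which $\Delta \to B$ is a submersion, let $t_0 = \pi(x)$, and let $\eta$ be a local equation of $\Delta$ at $x$. Let $s_0$ be a section through $x$ such that $\eta(s_0(t))$ vanishes to order exactly two at $t_0$. Fix $\omega \in W$ with $\omega(t_0) \neq 0$.

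By the Morse lemma with parameters, there are a neighbourhood $\calS$ of $s_0$ in $S$, a holomorphic function $\eps$ on $\calS$, and a local coordinate $\tau$ near $t_0$ depending holomorphically on $s \in \calS$, such that
\[ \eta(s(t)) = \eps(s) - \tau^2. \]
At $s_0$ we have $d\eps(\xi) = d\eta(\xi(t_0))$, so $d\eps \neq 0$. Fix a small $r > 0$, and take $\calS$ to be a polydisc on which $\eps$ is a coordinate and $|\eps| < r^2$.

Let $u$ be a branch of an admissible function on the slit neighbourhood $\{\eta \notin \bR_{\leq 0}\}$ of $x$, and let $u_{\pm}$ be its boundary values on $\{\eta < 0\}$ from above and below. When $\eps(s) \notin \bR_{\leq 0}$, we may integrate along the imaginary $\tau$-axis to define
\[ J(u)(s) := \int_{\tau = -ir}^{\tau = ir} u(s(t))\,\omega(t). \]

\begin{lemma} \label{lem:abel}
If $J(u)$ extends holomorphically to $\calS$, then $u_+ = u_-$.
\end{lemma}
\begin{proof}
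Set $q := u_+ - u_-$. Admissibility gives $|u| \leq C|\eta|^{-\theta}$ for some $\theta < 1$. On the path of integration $\tau = iy$ we have $\eta = \eps + y^2$. By dominated convergence, the jump of $J(u)$ at a point where $\eps(s) = -\delta < 0$ is
\begin{equation} \label{eq:jump}
\int_{\tau = -i\sqrt{\delta}}^{\tau = i\sqrt{\delta}} q(s(t))\,\omega(t).
\end{equation}
By hypothesis this is zero for all such $s$.

Suppose that $q \neq 0$. Selecting the dominant term of its expansion, we may write
\[ q = |\eta|^{\beta} (\log|\eta|)^k\,(h + o(1)) \qquad \text{as } \eta \to 0^-. \]
Here $\beta > -1$, the error is locally uniform, and $h$ is a holomorphic function that does not vanish identically on $\Delta$. By (P1), the points at which sections in $\{\eps = 0\}$ touch $\Delta$ fill a neighbourhood of $x$ in $\Delta$. Choose such a section $s_1$ whose point of tangency $x_1 = s_1(t_1)$ satisfies $h(x_1) \neq 0$ and $\omega(t_1) \neq 0$. As $s \to s_1$ with $\eps(s) = -\delta$, the integral \eqref{eq:jump} is asymptotic to
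\[ i\,h(x_1)\,\frac{\omega}{d\tau}(t_1)\;\delta^{\beta + \frac{1}{2}} (\log \delta)^k \int_{-1}^{1} (1-y^2)^{\beta}\,dy. \]
This is nonzero, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fibres}}

Take $\Delta$ as in Proposition \ref{prop:descent} and fix a nonzero $\omega \in W$. For a section $s$ put $U_s := s^{-1}(E \setminus \Delta)$. If $s$ is transverse to $\Delta$, then classes $\gamma \in H_1(U_s,\bV)$ and $\gamma' \in H_1(U_s,\bV')$ define germs of holomorphic functions
\[ I_{\gamma} := \int_{\gamma} \omega\Omega, \qquad I'_{\gamma'} := \int_{\gamma'} \omega\Omega' \]
at $s$. Since $\varphi$ is flat and injective, Lemma \ref{lem:periods} shows that
\begin{equation} \label{eq:sameperiods}
\text{every germ $I_{\gamma}$ is equal to some germ $I'_{\gamma'}$}
\end{equation}
at a very general $s$. By analytic continuation, \eqref{eq:sameperiods} holds at every transverse $s$.
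\smallskip

\emph{Step 1: a tangent section.} Let $\Delta_0$ be a component of $\Delta$ that dominates $B$. Choose a general point $x \in \Delta_0$ and put $t_0 = \pi(x)$. The sections tangent to $\Delta_0$ at $x$ form an affine space, which is stable under translation by $H^0(B,E(-2t_0))$. By (P1), within this space we may prescribe the second derivative at $t_0$, or the value and first derivative at any other point. A very general member $s_0$ therefore has the following properties.
\begin{itemize}
\item It has contact of order exactly two with $\Delta$ at $x$.
\item Away from $t_0$ it is transverse to $\Delta$, by Bertini's theorem.
\item It passes through a point where $\bV$ is simple, and the family over it is not isotrivial, by (P3).
\end{itemize}
By Lemma \ref{lem:invariants}, $\bV$ has no coinvariants on $U_{s_0}$.
\smallskip

\emph{Step 2: a common period.} We use the notation of Lemma \ref{lem:abel}. Let $U_s^{\mathrm{out}}$ be the complement in $U_s$ of the disc $\{|\tau| < r\}$. After shrinking $\calS$, these surfaces form a trivial family over $\calS$, and $U_{s_0}^{\mathrm{out}}$ is a deformation retract of $U_{s_0}$.

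Take $s \in \calS$ with $\eps(s) > 0$. The disc contains two punctures $\tau = \pm\sqrt{\eps}$, so $U_s$ retracts onto the union of $U_s^{\mathrm{out}}$ and the segment $[-ir,ir]$. Hence every $\gamma \in H_1(U_s,\bV)$ is the sum of a chain in $U_s^{\mathrm{out}}$ and this segment, taken with some coefficient $c$. Here $c$ is a flat section of $\bV$ on the slit neighbourhood of $x$. The integral over the first chain is holomorphic on all of $\calS$, so
\[ I_{\gamma} = J(\langle \Omega, c \rangle) + (\text{a holomorphic function on } \calS). \]
Every $c$ occurs for some $\gamma$, because $H_0(U_s^{\mathrm{out}},\bV) = 0$ by Step 1. The same decomposition applies to $I'_{\gamma'}$.

Given $c$, statement \eqref{eq:sameperiods} now provides a flat section $c'$ of $\bV'$ such that $J(\langle \Omega,c \rangle - \langle \Omega',c' \rangle)$ extends holomorphically to $\calS$. Both periods are admissible, so Lemma \ref{lem:abel} shows that they have the same jump across $\{\eta < 0\}$. Writing $h_0$ for the local monodromy around $\Delta_0$, we obtain the identity
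\begin{equation} \label{eq:common}
\langle \Omega, (h_0 - 1)c \rangle = \langle \Omega', (h_0-1)c' \rangle
\end{equation}
of multivalued holomorphic functions near $x$.
\smallskip

\emph{Step 3: a morphism of local systems.} On $E \setminus \Delta$, consider the pairs $(v,v')$ of flat local sections of $\bV$ and $\bV'$ for which $\langle \Omega,v \rangle = \langle \Omega',v' \rangle$ identically. By analytic continuation they form a local subsystem $\bK \subset \bV \oplus \bV'$. The projection $\bK \to \bV$ is injective, by \eqref{eq:simple} applied to $\bV'$.

By \eqref{eq:common}, the cokernel of this projection has trivial local monodromy around every component of $\Delta$ that dominates $B$. A general fibre $E_t$ is a vector space that meets only these components, so the cokernel is trivial on $E_t \setminus \Delta$. But for very general $t$, Lemma \ref{lem:invariants} and (P3) show that $\bV$ has no coinvariants on $E_t \setminus \Delta$. So the cokernel is zero, and $\bK$ is the graph of a morphism of local systems $\bV \to \bV'$. Its adjoint $\chi\colon \bV' \to \bV$ is flat and rational, and satisfies $\chi(\Omega') = \Omega$.
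\smallskip

\emph{Step 4: conclusion.} By the theorem of the fixed part, the Hodge components $\chi^{k,-k}$ are flat. The equation $\chi(\Omega') = \Omega$ shows that $\chi^{-1,1}$ and $\chi^{-2,2}$ annihilate the $(2,0)$-part of $\bV'$. Thus $\chi^{-2,2} = 0$, and the image of $\chi^{-1,1}$ lies in the line bundle $H^{0,2} \subset \bV_{\bC}$. This image is a flat subbundle, whereas $H^{0,2}$ is not flat, by (P3). So $\chi^{-1,1} = 0$. The components with $k > 0$ vanish by conjugation.

Hence $\chi$ is a nonzero morphism between generically simple variations, and so it is an isomorphism. Pull it back to $e^{-1}(E \setminus \Delta)$. The fundamental group of this Zariski open set surjects onto that of the smooth variety $\calU$. So $\chi$ extends to an isomorphism of local systems on $\calU$, and the remaining properties extend by continuity. \qed

\section{Torelli theorems} \label{sec:torelli}

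\subsection{Linear families}

We can now prove the general result. The set $R_s$ was introduced in Definition \ref{def:R}.

\begin{theorem} \label{thm:main}
Let $\calY \to E$ be a positive linear family over a curve of genus $g$. Suppose that $R_s$ has more than $2\lambda + 4g - 4$ points for general $s$; this always holds if the period map of $\calY$ has generic rank at least two. Then there is a nonempty Zariski open set $S^{\circ} \subset S$ such that, for very general $s$ and every $s' \in S^{\circ}$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item The rational Hodge structures $T(X_s)$ and $T(X_{s'})$ are isomorphic.
\item The K3 fibrations $X_s$ and $X_{s'}$ are isogenous.
\end{enumerate}
In particular, \textup{(ii)} holds whenever $H^3(X_s,\bQ) \cong H^3(X_{s'},\bQ)$ as Hodge structures.
\end{theorem}
\begin{proof}
We saw in Section \ref{sec:background} that (ii) implies (i). For the converse, shrink $S^{\circ}$ so that the period map of $\calT$ has constant rank and the bound on $R_s$ holds at every point.

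Let $\varphi\colon T(X_s) \to T(X_{s'})$ be an isomorphism. We have $T(X_s) = \calT_s$ and $T(X_{s'}) \subset \calT_{s'}$, so comparing dimensions gives $T(X_{s'}) = \calT_{s'}$. Apply Lemma \ref{lem:spread}, and let $\calX' \to Z$ be the pull-back of the family of members along $p'$.

Fix $z \in Z$. The forms $\varphi(\omega\Omega)$ embed the base of $X'_z$ in $\bP(W^{\vee})$ as a curve of degree $d = \lambda + 2g - 2$. Since $dp'$ is surjective, \eqref{eq:restrict} shows that $r_t \circ \varphi \circ \mu \neq 0$ for every $t \in R_{p'(z)}$. There are more than $2d$ such points, so this curve is $B$ by Proposition \ref{prop:base}.

A flat morphism between algebraic connections with regular singularities is algebraic \cite{DeligneODE}, so these identifications depend algebraically on $z$. They give a morphism $\calX' \to B \times Z$ satisfying the assumptions of Section \ref{sec:fibres}. Theorem \ref{thm:fibres}, applied at $z_0$, now gives (ii).
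\end{proof}

\begin{remark}
The proof shows that the isogeny can be chosen to induce $\varphi$ on holomorphic $3$-forms. This action determines $\varphi$. So every isomorphism in (i) comes from an isogeny.
\end{remark}

\subsection{Threefolds fibred by quartics}

To pass from isogeny to birational equivalence one must recover the integral structure of $\bV$. The monodromy often suffices for this, as the following case illustrates.

\begin{corollary} \label{cor:quartic}
Let $k \geq 4$. There is a nonempty Zariski open set of smooth hypersurfaces of bidegree $(4,k)$ in $\bP^3 \times \bP^1$ with the following property. If $X$ is very general, $X'$ belongs to this set, and $H^3(X,\bQ) \cong H^3(X',\bQ)$ as Hodge structures, then $X$ and $X'$ are birational.
\end{corollary}
\begin{proof}
These hypersurfaces are the members of a linear family with $E = \calO_{\bP^1}(k)^{\oplus 35}$ and $\Lambda = \calO_{\bP^1}(k)$. It is positive, and its period map has rank $19$. We may assume that both sections are transverse to the discriminant. By Theorem \ref{thm:main}, after an automorphism of $\bP^1$ there is an isomorphism $\chi$ between the variations formed by the rational primitive cohomology of the fibres.

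By Lemma \ref{lem:pi1}, each fibration has the monodromy of the universal family of quartics. By Lefschetz theory, this representation is absolutely irreducible, the local monodromies are the reflections in the vanishing cycles, and the vanishing cycles generate the primitive lattice. Irreducibility implies that $\chi$ multiplies the cup product by a constant. As $\chi$ commutes with monodromy, it sends each vanishing cycle to a rational multiple of a vanishing cycle. All vanishing cycles have square $-2$, so after rescaling $\chi$ is an integral isometry.

The primitive lattice has discriminant group $\bZ/4\bZ$. Hence one of $\pm\chi$ extends to a flat Hodge isometry of the full integral cohomology that preserves the hyperplane class. By the global Torelli theorem for K3 surfaces, the two polarized families are isomorphic over a Zariski open subset of $\bP^1$.
\end{proof}

\subsection{Threefolds fibred by mirror sextic double planes}

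Let $G$ be a line bundle of degree $\lambda \geq 2g+4$ on $B$. For $\alpha \in H^0(B,G^6)$ and $\beta \in H^0(B,G^2)$, consider the equation
\begin{equation} \label{eq:weierstrass}
\tfrac{1}{27}\alpha w^4 + \beta w^2yz + wy^2z + wyz^2 + x^2yz = 0,
\end{equation}
where $w,x,y,z$ take values in $\calO_B,G,G^2,G^2$ respectively. Rescaling $y$ and $z$ by $\beta$ turns it into the Weierstrass form of \cite[Proposition 3.2]{KT}, with $\beta' = 1/\beta$ and generalized functional invariant $\gamma = \alpha/\beta^3$. Over the open set $E^{\circ} = \{\alpha\beta(\alpha + \beta^3) \neq 0\}$ in $E = G^6 \oplus G^2$, its minimal resolution is thus a family of $M_1$-polarized K3 surfaces, whose period map is immersive as a function of $\gamma$. Extend it to a linear family.

For general $s = (\alpha,\beta)$, the section $\alpha\beta(\alpha+\beta^3)$ has simple zeros. By \cite[Proposition 3.7 and Table 4.1]{KT}, the minimal form of $X_s$ then has $6\lambda$ fibres of type $\mathrm{I}_1$ over $\{\alpha = 0\}$ and $6\lambda$ fibres of type $\mathrm{III}$ over $\{\alpha + \beta^3 = 0\}$, and all of its other fibres are smooth. These threefolds play the role of the elliptic surfaces with only nodal singular fibres. The canonical bundle formula \cite[Proposition 5.5]{KT} gives $\deg \Lambda = \lambda$, so the linear family is positive.

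The set $R_s$ is the zero locus of
\[ \beta\,d\alpha - 3\alpha\,d\beta \in H^0(B,\omega_B \otimes G^8). \]
By (P1) this section has simple zeros for general $s$, so $R_s$ consists of $8\lambda + 2g - 2$ points. This is more than $2\lambda + 4g - 4$, and Theorem \ref{thm:main} applies. The next lemma will allow us to vary $B$ and $G$ as well.

\begin{lemma} \label{lem:surjective}
For general $s$, the map $\mu\colon S \otimes W \to \calT_s^{2,1}$ is surjective, and $\calT$ has rank $18\lambda + 6g - 6$.
\end{lemma}
\begin{proof}
The invariants of the local monodromy have codimension two at a fibre of type $\mathrm{I}_1$ and codimension one at a fibre of type $\mathrm{III}$. The Euler-Poincar\'e formula gives $h^1(B,j_*s^*\bV) = 6g - 6 + 18\lambda$, which is an upper bound for the rank of $\calT$. Since $h^{3,0} = \lambda + g - 1$, we find $\dim \calT_s^{2,1} \leq 8\lambda + 2g - 2$. It remains to show that $\mu$ has at least this rank.

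Let $\xi = (a,b) \in S$ and $t \in R_s$. By \eqref{eq:restrict}, $r_t\mu(\xi \otimes \omega)$ is a fixed nonzero vector multiplied by the value of $(\beta a - 3\alpha b)\,\omega$ at $t$. So it suffices to show that each of the maps
\[ S \otimes W \longrightarrow H^0(B,E \otimes L) \longrightarrow H^0(B,G^8 \otimes L) \longrightarrow H^0(R_s,G^8 \otimes L) \]
is surjective. The first is surjective because multiplication of sections is surjective for line bundles of degrees at least $2g$ and $2g+1$ \cite{Mumford}. The second is induced by the surjection $E \to G^8$, $(a,b) \mapsto \beta a - 3\alpha b$, whose kernel is $\calO_B$; it is surjective because $H^1(B,L) = 0$. The third is surjective because $G^8 \otimes L(-R_s) \cong \Lambda$ and $H^1(B,\Lambda) = 0$.
\end{proof}

Let $\calM$ be a smooth irreducible variety parametrizing general quadruples $(B,G,\alpha,\beta)$ with $g$ and $\lambda$ fixed. More precisely, choose a smooth irreducible variety carrying a family of pairs $(B,G)$ that dominates their moduli space, and let $\calM$ be a sufficiently small Zariski open subset of the vector bundle with fibres $S$ over it. We choose the resolutions in a family, so that the threefolds $X_m$, for $m \in \calM$, form a smooth projective family.

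\begin{theorem} \label{thm:M1}
Let $\lambda \geq 2g+4$, let $m \in \calM$ be very general, and let $m' \in \calM$ be arbitrary. If $T(X_m) \cong T(X_{m'})$ as rational Hodge structures, then there is an isomorphism between the base curves of $X_m$ and $X_{m'}$ that identifies their generalized functional and homological invariants. In particular, $X_m$ and $X_{m'}$ are birational.
\end{theorem}
\begin{proof}
We may assume that all of the properties of a general member stated above hold throughout $\calM$. Let $\calT$ now denote the variation on $\calM$ with very general stalk $T(X_m)$. By Lemma \ref{lem:surjective}, it restricts to the variation $\calT$ of each linear family. We may also assume that its period map has constant rank.

As in the proof of Theorem \ref{thm:main}, Lemma \ref{lem:spread} gives smooth morphisms $p,p'\colon Z \to \calM$ and an isomorphism $\varphi\colon p^*\calT \to p'^*\calT$. Replace $Z$ by the component through $z_0$ of the preimage under $p$ of the linear family containing $m$. Then $p$ becomes a smooth morphism to $S^{\circ}$.

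Let $z \in Z$, and let $B'$ be the base of $X'_z = X_{p'(z)}$. Apply \eqref{eq:restrict} to the linear family that contains $X'_z$. It shows that $r_t$ is nonzero on $\calT^{2,1}_{p'(z)}$ for $8\lambda + 2g - 2$ points $t \in B'$. By Lemma \ref{lem:surjective}, the map $\varphi \circ \mu$ is onto this space, so $r_t \circ \varphi \circ \mu \neq 0$ at these points. Proposition \ref{prop:base} therefore identifies $B'$ with $B$, algebraically in $z$. Theorem \ref{thm:fibres} then gives an isomorphism $\chi$ between the rational transcendental variations of $X_m$ and $X_{m'}$.

It remains to make $\chi$ integral. Identify the transcendental lattices of the two fibrations at a base point with $N = H \oplus \langle 2 \rangle$. We have $\mathrm{SO}(N_{\bQ}) \cong \mathrm{PGL}(2,\bQ)$, and the subgroup $\mathrm{PGL}(2,\bZ)$ preserves $N$. The moduli space of $M_1$-polarized K3 surfaces is the quotient of the upper half plane by $\mathrm{PSL}(2,\bZ)$ \cite[Theorem 7.1]{Dolgachev}. The line $\{\beta = 1\}$ in a fibre of $E$ maps birationally onto it. So the monodromy group of the family over $E^{\circ}$ is $\mathrm{PSL}(2,\bZ)$ modulo $\pm 1$. By Lemma \ref{lem:pi1}, the same is true for $X_m$ and $X_{m'}$.

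These representations are absolutely irreducible, so $\chi$ multiplies the bilinear form by a constant. As $N$ has odd rank, this constant is a rational square, and we may rescale $\chi$ to lie in $\mathrm{SO}(N_{\bQ})$. It then normalizes $\mathrm{PSL}(2,\bZ)$. The normalizer of this group in $\mathrm{PGL}(2,\bQ)$ is $\mathrm{PGL}(2,\bZ)$, so $\chi$ is an integral isometry.

The discriminant group of $N$ has order two, so $\chi$ extends by the identity on $M_1$ to a flat Hodge isometry of the integral cohomology of the fibres. Thus the two fibrations have the same generalized functional and homological invariants. By \cite[Theorem 2.5]{KT}, they are isomorphic over a Zariski open subset of $B$.
\end{proof}

\subsection{Other fibres}

Very little of the argument is special to K3 surfaces. Consider a projective morphism $\calY \to E$ as before, but allow its general fibre to be any smooth connected $n$-fold with trivial canonical bundle. Define $\bV$ to be the smallest subvariation of the $n$th cohomology containing $H^{n,0}$, and $T(X_s)$ to be the smallest Hodge substructure of $H^{n+1}(X_s,\bQ)$ containing $H^{n+1,0}$. The definitions of $\Lambda$, $R_s$, positivity, and isogeny are unchanged.

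\begin{theorem} \label{thm:other}
Theorem \ref{thm:main} holds for such families, provided that the local system $\bV_{\bC}$ is irreducible.
\end{theorem}
\begin{proof}
We follow the proof of Theorem \ref{thm:main}, with forms of degrees $n$ and $n+1$ in place of forms of degrees $2$ and $3$. In Lemma \ref{lem:periods} the homology of $f^{-1}(U)$ may now contain additional classes supported in a fibre, but holomorphic $(n+1)$-forms integrate to zero over these. Apart from this, the hypothesis that the fibres are K3 surfaces was used in two places.

The first is \eqref{eq:simple}. The very general stalk of $\bV$ is still simple, because $h^{n,0} = 1$. The flat sections that are identically orthogonal to $H^{n,0}$ form a proper local subsystem, which is zero by irreducibility. As there are only countably many rational flat sections on a ball, none of them other than zero is orthogonal to $H^{n,0}$ outside a countable union of proper analytic subsets. This is all that we used, and it also holds for $\bV'$, which is a pull-back of $\bV$ by a dominant morphism.

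The second is Step 4 of the proof of Theorem \ref{thm:fibres}. There $\chi\colon \bV' \to \bV$ is a surjection between local systems of the same rank, so it is an isomorphism. By Schur's lemma, the flat morphisms $\bV'_{\bC} \to \bV_{\bC}$ form a line. The Hodge components of $\chi$ are flat, so $\chi$ has pure type. This type is $(0,0)$, because $\chi(\Omega') = \Omega$.
\end{proof}

\begin{remark}
For $n = 1$, Theorem \ref{thm:other} applies to Weierstrass equations with $E = G^4 \oplus G^6$ and $\deg G = \lambda \geq 2g+4$, where $R_s$ has $10\lambda + 2g - 2$ points. It gives a version with rational coefficients, for a fixed base curve and a fixed $G$, of the generic Torelli theorems of \cite{Chakiris} and \cite{SB}.
\end{remark}

\end{document}
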